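\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\usepackage{amssymb}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weak identities of Jordan subalgebras]
{Weak identities of Jordan subalgebras\\ of PI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over a field of characteristic zero the weak polynomial identities of any Jordan subalgebra of an associative PI-algebra follow from finitely many of them. The algebras need not be finitely generated. We also show that every relatively free associative--Jordan pair of finite rank has a rational Hilbert series.
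\end{abstract}

\maketitle

Let $R$ be an associative algebra over a field $K$ of characteristic zero, generated by a Jordan subalgebra $G$. Answering a question of Slinko, Drensky \cite{D} found two polynomials which imply all weak identities of the pair $(R,G)$ when $G$ consists of the symmetric $2\times2$ matrices. The Specht problem for weak identities asks whether every pair has such a finite basis.

For ordinary identities the answer is the theorem of Kemer \cite{Ke}. Vais and Zelmanov \cite{VZ} obtained its analogue for Jordan PI-algebras, and Iltyakov \cite{I} for the weak identities of Lie subalgebras of PI-algebras. Both results assume finite generation; see the surveys \cite{D1,D2}. We solve the problem for all associative--Jordan pairs in which $R$ is a PI-algebra.

\medskip
\noindent{\bf Theorem.}
{\it Let $K$ be a field of characteristic $0$ and let $T$ be a nonzero weak T-ideal of the free associative algebra $A=K\langle x_1,x_2,\ldots\rangle$.

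{\rm (i)} If $T$ contains a nonzero ordinary T-ideal, then $T$ has a finite basis. Thus the weak identities of a Jordan subalgebra of an associative PI-algebra are always finitely based.

{\rm (ii)} For every $T\ne0$ and every $m$, the Hilbert series of $A_m/(A_m\cap T)$, where $A_m=K\langle x_1,\ldots,x_m\rangle$, is a rational function whose denominator is a product of binomials $1-t_1^{a_1}\cdots t_m^{a_m}$.}
\medskip

Part (i) contains the finite basis theorem of Kemer, which is not used in the proof. It applies to symmetric matrices of any order. More generally, it applies to every Jordan subalgebra of the symmetric elements of an algebra with involution, provided that these symmetric elements satisfy a nontrivial identity, because the algebra is then PI \cite{A}. We do not settle the finite basis problem for weak T-ideals which contain no ordinary identity, nor the Specht problem for the identities of Jordan algebras themselves.

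From Kemer's theory we take the passage to finitely generated superalgebras and the use of polynomials which vanish on proper subalgebras. Multiplication by traces goes back to Razmyslov. Its combination with the Artin--Rees lemma belongs to the methods of Belov \cite{B2}, who also proved (ii) for ordinary T-ideals \cite{B1}. We replace Jordan superalgebras by Lie superalgebras with an action of $\mathfrak{sl}_2$, as in the construction of Tits. The main step is to show that, on suitable factors of a generic algebra, Jordan substitutions and left multiplications produce multiplication by sufficiently many traces.

\section{Preliminaries}\label{S1}

Let $SJ$ be the subalgebra generated by the variables in $A$ with respect to $u\circ v=uv+vu$. A weak T-ideal is an ideal of $A$ closed under substitution of elements of $SJ$ for the variables. We do not include $1$ in $SJ$. Allowing it only adds consequences, so the theorem holds for unitary pairs too. A weak T-ideal is determined by its intersections with the spaces $P_n$ of multilinear polynomials of degree $n$. Hence we may assume that $K$ is algebraically closed.

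We need two standard facts on associative algebras. For the first see \cite{KKR}, and for the second \cite{P} and \cite[Chapter 13]{MR}.

\begin{itemize}
\item[(A1)] A finitely generated PI-algebra satisfies all identities of some matrix algebra $K_n=M_n(K)$.
\item[(A2)] Let $R$ be a finitely generated unitary $K$-subalgebra of $M_n(\Omega)$, where $\Omega\supseteq K$ is a field, and let $C$ be the $K$-algebra generated by the traces of its elements. Then $C$ is finitely generated and $CR$ is a finite $C$-module. Suppose that $R$ spans $M_n(\Omega)$. Then $R$ is prime of PI-degree $n$, its ring of quotients has centre $\operatorname{Frac}C$, and the trace is the reduced trace. The Gelfand--Kirillov dimension of $R$ is $\operatorname{trdeg}_KC$, and that of any proper factor algebra is smaller. Finally, $cC\subseteq R$ for some $0\ne c\in C$.
\end{itemize}

The following facts on finite dimensional Lie superalgebras over an algebraically closed field of characteristic zero are due to Kac \cite{Ka}; for (L2) see also Cheng \cite{C}.

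\begin{itemize}
\item[(L1)] If the even elements of an ideal act nilpotently on a finite dimensional simple module, then the ideal acts trivially. A superalgebra with solvable even part is solvable.
\item[(L2)] A nonabelian minimal ideal has the form $\fs\otimes\Lambda$, where $\fs$ is simple and $\Lambda$ is a Grassmann algebra. Its derivation algebra is $(\operatorname{Der}\fs\otimes\Lambda)\rtimes\operatorname{Der}\Lambda$.
\item[(L3)] If $\fs$ is simple, then $\operatorname{Der}\fs/\fs$ is solvable, unless $\fs=\mathfrak{psl}(2|2)$. In that case the even derivations form three copies of $\mathfrak{sl}_2$, the first two being inner, and $\fs_{\bar1}$ is the tensor product of their two-dimensional modules.
\end{itemize}

Let $\fa=\mathfrak{sl}_2(K)$, with the standard basis $e,h,f$. Weights are eigenvalues of $h$. From now on all Lie superalgebras carry an action of $\fa$ by even derivations. Subalgebras and ideals are graded and $\fa$-invariant. An $\fh$-module is a finite dimensional supermodule over $\fa\ltimes\fh$. Homomorphisms and derivations are even and commute with $\fa$, except when (L2) and (L3) are applied.

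Fix a finite dimensional superspace $V$ with a homogeneous basis. Let $L$ be the free Lie superalgebra on $Y=\fa\otimes V$. Let $U$ be the universal enveloping algebra of $\fa\ltimes L$, extended by an element $\varepsilon$, $\varepsilon^2=1$, which commutes with the even and anticommutes with the odd elements. It is a finitely generated algebra, and $\varepsilon$ acts on supermodules as the parity operator. We regard $U$ as an ordinary algebra and take its tensor powers without signs. Denote by $\fD$ the space of even $\fa$-linear maps $Y\to L$. They extend to derivations of $L$ and $U$.

Let $\fh$ be a finite dimensional Lie superalgebra over an algebraically closed field $k\supseteq K$. For an $\fh$-module $S$ let $X(S)$ be the space of even $\fa$-linear maps $Y\to S$. The points $x$ of $X=X(\fh)$ are the homomorphisms $L\to\fh$. Hence $U$ acts pointwise on the space $k[X]\otimes_kS$ of polynomial maps $X\to S$. Each $D\in\fD$ defines a vector field $D(x)=x\circ D$ on $X$, and acts on the same space by differentiation.

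By a {\it T-module} we mean a $K$-subspace of $k[X]\otimes S$ invariant under $U$ and $\fD$, or a subquotient of a finite direct sum of such spaces. Since $\fD$ contains the diagonal operators on $V$, all T-modules are multigraded. We call a T-module {\it good} if each of its T-submodules is finitely generated and has a Hilbert series of the form stated in the theorem. Submodules, factor modules and extensions of good T-modules are good.

\begin{lemma}\label{L1}
A $\fD$-invariant $K$-subspace of $k[X]\otimes S$ is invariant under the operators $g\mapsto d^pg(D_1,\ldots,D_p)$ and the substitutions $g(x)\mapsto g(D(x))$, where $D,D_i\in\fD$ and $d^pg$ is the $p$-th differential.
\end{lemma}

\begin{proof}
The derivative of the field $D_i$ along $D$ is again a field $D_i'$ from $\fD$, and
\[
d^{p+1}g(D,D_1,\ldots,D_p)=D\bigl(d^pg(D_1,\ldots,D_p)\bigr)-\sum_id^pg(D_1,\ldots,D_i',\ldots,D_p).
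\]
This gives the first assertion by induction. The second is the Taylor formula with increment $D(x)-x$.
\end{proof}

Let $\Omega$ be an algebraic closure of $k(X)$. The generic point of $X$ makes $S_\Omega=\Omega\otimes_kS$ a $U$-module. Denote by $C(S)\subseteq k[X]$ the $K$-algebra generated by the ordinary traces $\tr_Su$, $u\in U$, and by $\overline C(S)$ its integral closure in $\Omega$. The algebra $C(S)$ is finitely generated, and it is $\fD$-invariant because $D(\tr_Su)=\tr_SD(u)$.

\begin{lemma}\label{L2}
$\overline C(S)$ is the integral closure of the $K$-algebra generated by the eigenvalues on $S_\Omega$ of the elements of $L_{\bar0}$.
\end{lemma}

\begin{proof}
It suffices to show that $C(S)$ is finite over the graded subalgebra generated by all $\tr_S(w^j)$, $w\in L_{\bar0}$, $j\ge1$. As an $\fa$-supermodule $S$ is defined over $K$, so we may pass to the universal case $k=K$, $\fh=\End S$.

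The representations of $U$ on $S$ whose restriction to $\fa$ and $\varepsilon$ is of the given type form an affine $GL(S)$-variety with algebra of invariants $C(S)$, by \cite{P}. So every maximal ideal of $C(S)$ comes from a point of $X$. If all $\tr_S(w^j)$ vanish at this point, then by (L1) $L$ acts trivially on the composition factors of $S$, and all traces of positive degree vanish. The traces of degree zero lie in $K$. The Nullstellensatz and the graded Nakayama lemma complete the proof.
\end{proof}

We call $(\fh,E)$ {\it admissible} if $E=k^2\otimes E_0$ for a finite dimensional superspace $E_0$, with $\fa$ acting on the first factor, and $\fh$ is a Lie subalgebra of $\End E$. Thus $E$ has only the weights $\pm1$, and $\fh$ has only the weights $0,\pm2$. Let $F(\fh,E)$ be the image of $U$ in $k[X]\otimes\End E$. It is a T-module, with $U$ acting by left multiplication.

\begin{proposition}\label{P3}
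The T-module $F(\fh,E)$ is good for every admissible $(\fh,E)$.
\end{proposition}

The proof occupies the next three sections.

\section{Reduction to a split extension}\label{S2}

Suppose that Proposition \ref{P3} fails. Among the counterexamples over all fields $k$ choose one with the smallest
\[
\delta=\operatorname{trdeg}_KC(E),
\]
and then with the smallest $\dim\fh+\dim E$. Put $F=F(\fh,E)$.

\begin{lemma}\label{L4}
Let $B\subseteq k[X]$ be a finitely generated $\fD$-invariant $K$-algebra whose integral closure in $\Omega$ is $\overline C(E)$. Let $I\ne0$ be a $\fD$-invariant ideal of $B$. Then $BF$ is a finite $B$-module and $F/(F\cap IF)$ is good.
\end{lemma}

\begin{proof}
The first assertion follows from (A2). By primary decomposition, $BF/IF$ embeds in a finite product of algebras
\[
R'=\bigl(BF/(I+\mathfrak p^m)F\bigr)_{\mathfrak p},
\]
where $\mathfrak p\supseteq I$ is a prime ideal of $B$. Each $R'$ is finite dimensional over a coefficient field $\kappa\supseteq K$ of the local Artinian ring $(B/(I+\mathfrak p^m))_{\mathfrak p}$.

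Let $E'=\bar\kappa\otimes_\kappa R'$, graded by the left action of $\varepsilon$, and let $\fh'$ be the span of the image of the homomorphism $x':L\to\End E'$ given by left multiplication. Then $(\fh',E')$ is admissible. An element of $U$ which vanishes in $F(\fh',E')$ vanishes in $R'$. Hence $F/(F\cap IF)$ is a subquotient of the sum of the T-modules $F(\fh',E')$. It remains to show that $\operatorname{trdeg}_KC(E')<\delta$.

Choose $D_j\in\fD$ such that the maps $x'\circ D_j$ form a basis of $X(\fh')$. The generic point of $X(\fh')$ is $x'\circ\sigma$, where $\sigma=\sum z_jD_j$ and the $z_j$ are indeterminates. By Lemma \ref{L1}, the substitution $\sigma$ maps $B$ into $B[z]$ and $I$ into $I[z]$. It therefore induces a homomorphism $B/I\to\kappa[z]$, after reduction modulo $\mathfrak p$.

The image in $F$ of any $u\in U$ satisfies a monic equation over $B$. Apply $\sigma$ to this equation and pass to $R'[z]$, where $\mathfrak p$ generates a nilpotent ideal. We see that the eigenvalues of $u$ at the generic point of $X(\fh')$ are integral over the image of $B/I$. Since $\dim B/I<\delta$, the lemma follows.
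\end{proof}

\begin{lemma}\label{L5}
The module $E$ is indecomposable. The T-submodule $F^0$ of the elements of $F$ which vanish on $X(\mathfrak m)$ for all proper subalgebras $\mathfrak m\subset\fh$ is not good. The image of $L$ at the generic point spans $\fh_\Omega$.
\end{lemma}

\begin{proof}
Passing to a direct summand of $E$, or to a subalgebra of $\fh$ over an extension of $k$, does not increase $\delta$. A nontrivial decomposition of $E$ would therefore embed $F$ in a sum of good T-modules.

The proper subalgebras form a projective variety. Restriction to the subalgebras given by the generic points of its finitely many components embeds $F/F^0$ in a sum of good T-modules. Hence $F^0$ is not good. In particular $F^0\ne0$, so some point of $X$ generates $\fh$, and then the generic point does.
\end{proof}

Consequently, for simple $\fh$-modules $S$ the $U$-modules $S_\Omega$ are absolutely simple, and nonisomorphic modules remain nonisomorphic.

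Let $\fn$ be the kernel of the action of $\fh$ on the composition factors of $E$, and put $\fg=\fh/\fn$. Choose a chain of ideals of $\fh$
\[
0=\fh_0\subset\fh_1\subset\cdots\subset\fh_l=\fn
\]
whose factors $W_i=\fh_i/\fh_{i-1}$ are simple modules. By (L1) they are $\fg$-modules. We call $W_i$ {\it split} if the projection $\fh_i\to W_i$ extends to a derivation $\fh\to W_i$. Choose even $\fa$-linear extensions $\pi_i:\fh\to W_i$ of all these projections, taking derivations for the split factors. They identify $\fh$, as an $\fa$-supermodule, with the Lie superalgebra
\[
\fh^*=\fg\ltimes(W_1\oplus\cdots\oplus W_l),
\]
in which the sum of the $W_i$ is an abelian ideal. We write the points of $X(\fh^*)$ as $(\bar x,n_1,\ldots,n_l)$.

\begin{lemma}\label{L6}
There are a composition factor $S_0$ of $E$, a T-submodule $F^1\subseteq F$ and a $k[X(\fg)]$-linear map
\[
\lambda:k[X]\otimes\End E\to k[X(\fh^*)]\otimes S_0
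\]
such that $\lambda|_{F^1}$ is a homomorphism of T-modules, $M=\lambda(F^1)$ is not good, and:

{\rm (i)} the elements of $M$ are homogeneous of a fixed degree $d_i$ in each $n_i$, with $d_i>0$ if $W_i$ is split;

{\rm (ii)} they do not change under $n_i\mapsto n_i+\zeta\bar x$, for any derivation $\zeta:\fg\to W_i$.
\end{lemma}

\begin{proof}
A composition series of the left module $\End E$ induces a finite filtration of $F^0$. One of its factors is not good. It embeds in $k[X]\otimes S_0$ for some $S_0$. The degrees of its elements in the $n_i$ are less than $\dim E$, because $\fn$ annihilates the composition factors of $E$.

Assign degree $0$ to the coordinates of $\bar x$ and degree $\omega_i$ to those of $n_i$. Here the $\omega_i$ are positive real numbers, linearly independent over $\mathbb Q$, with $\omega_i>2\omega_{i+1}$. The $W_i$-components of the brackets of $\fh$ and of $\fh^*$ differ by a bilinear function on $\fh/\fh_i$. Hence each field $D$ on $X(\fh)$ is the sum of the corresponding field on $X(\fh^*)$, which preserves the new degree, and of terms which decrease it. The action of $U$ on $S_0$ depends only on $\bar x$. So the new degree defines a finite filtration by T-submodules, and taking leading forms embeds its factors in $k[X(\fh^*)]\otimes S_0$. We choose a factor which is not good. It is homogeneous in each $n_i$.

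Let $W_i$ be split. For every derivation $\zeta:\fg\to W_i$, the kernel of $\pi_i-\zeta$ is a proper subalgebra of $\fh$. Thus $F^0$ vanishes on the set
\begin{equation}\label{e1}
\{x\mid n_i=\zeta\bar x\text{ for some derivation }\zeta:\fg\to W_i\}.
\end{equation}
This set is stable under rescaling of each $n_j$, so the leading forms also vanish on it.

For a derivation $\zeta:\fg\to W_j$ the maps $1+s\zeta$, $s\in k$, are automorphisms of $\fh^*$. Their infinitesimal generator $\partial_\zeta$ is linear over $k[X(\fg)]$ and commutes with $U$ and $\fD$. It lowers the degree in $n_j$ by one and preserves the property of vanishing on the sets (\ref{e1}). Let $\zeta$ run over bases of these spaces of derivations. Either the common kernel of the $\partial_\zeta$ on our T-module is not good, or one of their images is not good. In the second case we replace the T-module by this image and repeat. After finitely many steps we reach the first case, and we take the common kernel as $M$. It satisfies (ii). Since $M\ne0$ vanishes for $n_i=0$ when $W_i$ is split, it satisfies (i).

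The map $\lambda$ is the composition of a projection to $S_0$, the passage to a homogeneous component, and several operators $\partial_\zeta$.
\end{proof}

We delete from $\fh^*$ the summands $W_i$ with $d_i=0$, on which $M$ does not depend. Let $S_1,\ldots,S_p$ represent the isomorphism classes of the remaining $W_i$ which are {\it not} composition factors of $\fg$. The case $p=0$ is allowed. Every composition factor of $\fh^*$, and in particular every split $W_i$, is isomorphic to one of $S_1,\ldots,S_p$ or to a composition factor of $\fg$. Put
\[
C=C(S_0)C(S_1)\cdots C(S_p)\subseteq k[X(\fg)].
\]

\section{Eigenvalues and minimal ideals}\label{S3}

We show that the traces on $S_0,\ldots,S_p$ control all traces on $E$.

\begin{lemma}\label{L7}
Let $a$ be an even element of $\fh_\Omega$ and let $\Delta$ be an additive subgroup of $\Omega$. If $\Delta$ contains the eigenvalues of $a$ on $\fg$, on $S_0$ and on the split $W_i$, then it contains its eigenvalues on $E$.
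\end{lemma}

\begin{proof}
We extend scalars to $\Omega$. This changes neither the set of split factors nor the indecomposability of $E$. We prove by descending induction that the eigenvalues on each $W_i$ lie in $\Delta$.

In $\mathfrak q=\fa\ltimes(\fh/\fh_{i-1})$ let $\mathfrak q_\Delta$ be the sum of the generalized eigenspaces of $\operatorname{ad}a$ with eigenvalues in $\Delta$. It is graded and closed under the bracket, and $\mathfrak q_\Delta+W_i=\mathfrak q$ by induction. Since $W_i$ is abelian and simple as a module, either $W_i\subseteq\mathfrak q_\Delta$, as required, or $W_i\cap\mathfrak q_\Delta=0$. In the latter case the projection $\mathfrak q\to W_i$ along $\mathfrak q_\Delta$ is an even $1$-cocycle. By the Whitehead lemma, after subtracting a coboundary it vanishes on $\fa$, and it is still the identity on $W_i$. Then $W_i$ is split, and its eigenvalues lie in $\Delta$ by assumption.

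So all eigenvalues of $a$ on $\fa\ltimes\fh$ lie in $\Delta$. Grouping its generalized eigenspaces in $E$ by cosets of $\Delta$ gives a decomposition into submodules. Only one coset occurs, and the factor $S_0$ shows that it is $\Delta$.
\end{proof}

The next lemma is where the Jordan nature of the problem is used.

\begin{lemma}\label{L8}
Every nonabelian minimal ideal $\fb$ of $\fg$ contains an even element whose eigenvalues on $\fg$ are even integers, and which has the eigenvalue $1$ on a composition factor of $E$.
\end{lemma}

\begin{proof}
We regard $\fg$ as an algebra of operators on the sum $k^2\otimes E_1$ of the composition factors of $E$. Every operator of weight $\pm4$ on this space is zero. By Lemma \ref{L5}, $\fg$ is generated by its three-dimensional simple $\fa$-submodules. Write $\fb=\fs\otimes\Lambda$ as in (L2). Then $\fa\ltimes\fg$ acts on $\Lambda$, and $\fb$ acts on it trivially.

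Suppose that $\Lambda\ne k$, and let $\Lambda^+$ be its radical. The stabilizer of $\Lambda^+$ in $\fg$ is an $\fa$-invariant subalgebra containing $\fg_{\bar0}$. It is proper because $\fb$ is minimal. Hence there are odd elements $y_+,y_-\in\fg$, of weights $2,-2$, which do not preserve $\Lambda^+$.

By (L1) and the Levi--Malcev theorem, $\fb_{\bar0}$ has a nonzero $\fa$-invariant semisimple subalgebra. In it choose a semisimple element $a\ne0$ of weight $0$. Replacing $y_\pm$ by their components in the kernel of $\operatorname{ad}a$ does not change their action on $\Lambda$. So we may assume that $[y_\pm,a]=0$.

Choose odd $\eta_\mp\in\Lambda$ of weight $\mp2$ such that $y_\pm(\eta_\mp)$ is invertible, and put $\xi_\mp=\eta_\mp/y_\pm(\eta_\mp)$. Since $[y_\pm,y_\pm]=0$, we have $y_\pm(\xi_\mp)=1$. The odd elements $z_\pm=\xi_\pm a$ of $\fb$ have weights $\pm2$ and satisfy
\[
[y_+,z_-]=[y_-,z_+]=a,\qquad [z_-,z_+]=0.
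\]
The associative product $y_+z_+$ has weight $4$, so it is zero. Its supercommutator with $z_-$ gives $az_+=0$. The supercommutator of this relation with $y_-$ gives $a^2=0$, which is impossible. Thus $\fb$ is simple.

Suppose that $\fa$ does not act on $\fb$ by inner derivations. By (L3), $\fb=\mathfrak{psl}(2|2)$ and $\fa$ projects nontrivially to the third copy of $\mathfrak{sl}_2$. The weights on $\fb_{\bar1}$ lie in $\{0,\pm2\}$, so exactly one other projection is nontrivial, say the first. Let $e'\in\fb$ be the image of $e$ under this projection. Take the odd elements
\[
y=v_+\otimes u_1\otimes v_+,\qquad z=v_+\otimes u_2\otimes v_+,
\]
where $v_+$ is a highest weight vector and $u_1,u_2$ is a basis of the second factor. The multiplication table of $\mathfrak{psl}(2|2)$ shows that $[[y,f],z]$ is a nonzero multiple of $e'$. As operators of weight $2$, we have $y=e\otimes y_1$, $z=e\otimes z_1$ and $e'=e\otimes q$. Then
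\[
[[y,f],z]=e\otimes(y_1z_1-z_1y_1),
\]
so $\tr q=0$. But the relation $[[e',f],e']=2e'$ means that $q^2=q$. Hence $q=0$, a contradiction.

Therefore $\fa$ acts on $\fb$ through elements $e',h',f'\in\fb$. They are nonzero, since otherwise $\fb$ would commute with the three-dimensional $\fa$-submodules which generate $\fg$. The element $h'$ acts as $h$ on $\fb$ and trivially on $\fg/\fb$. The operator $e'$ has weight $2$, so $e'^2=0$. Thus $k^2\otimes E_1$ contains a two-dimensional simple module for the triple $e',h',f'$, and $h'$ is the required element.
\end{proof}

\begin{proposition}\label{P9}
The algebra $\fg$ acts faithfully on $S_0\oplus\cdots\oplus S_p$, and the integral closure of $C$ in $\Omega$ is $\overline C(E)$. Moreover, $C(S)\subseteq\overline C(E)$ for each composition factor $S$ of $\fh$.
\end{proposition}

\begin{proof}
Suppose that a minimal ideal $\fb$ of $\fg$ annihilates $S_0,\ldots,S_p$. If $\fb$ is nonabelian, apply Lemma \ref{L7} with $\Delta=2\mathbb Z$ to an even preimage of the element from Lemma \ref{L8}. This contradicts the presence of the eigenvalue $1$. If $\fb$ is abelian, its even elements act nilpotently on $\fg$. Lemma \ref{L7} with $\Delta=0$ and (L1) show that $\fb$ annihilates all composition factors of $E$, contrary to the definition of $\fg$. This proves faithfulness.

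Let $\overline C$ be the integral closure of $C$. For $w\in L_{\bar0}$ the eigenvalues of $w$ on $S_0,\ldots,S_p$ lie in $\overline C$. So do its eigenvalues on $\fg\subseteq\bigoplus\End S_i$, and hence those on the split factors. Lemma \ref{L7} with $\Delta=\overline C$ and Lemma \ref{L2} give $\overline C(E)\subseteq\overline C$.

Conversely, the eigenvalues of $w$ on $\fh$ are differences of its eigenvalues on $E$. By Lemma \ref{L2}, $C(S)\subseteq\overline C(E)$ for every composition factor $S$ of $\fh$ or of $E$.
\end{proof}

\section{Multiplication by traces}\label{S4}

In this section the modules $S_i$ are extended to $\Omega$, and $U$ acts on them through the generic point. Let $\fr$ be the kernel of $\Omega\otimes_KL\to\fg_\Omega$. The algebra $U^{\otimes(p+1)}$ acts absolutely irreducibly on
\[
\mathbf S=S_0\otimes S_1\otimes\cdots\otimes S_p.
\]
Its annihilator $\fP$ is a prime ideal. Let $\Gamma$ be the group of those permutations of the last $p$ tensor factors which preserve $\fP$. We put $\gamma(0)=0$ for $\gamma\in\Gamma$.

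\begin{lemma}\label{L10}
Let $S_0'=S_0$, let $S_1',\ldots,S_p'$ be composition factors of $\fh^*$, and let $\fP'$ be the annihilator of $S_0'\otimes\cdots\otimes S_p'$.

{\rm (i)} If $\fP'\subseteq\fP$, then $\fP'=\fP$ and there is a $K$-automorphism $\tau$ of $\Omega$ such that
\begin{equation}\label{e2}
\tau(\tr_{S_i}u)=\tr_{S_i'}u,\qquad u\in U,\quad 0\le i\le p.
\end{equation}

{\rm (ii)} If $\tau$ satisfies {\rm (\ref{e2})}, then there are $\tau$-semilinear isomorphisms of $U$-modules $S_i\to S_i'$, the map $\tau\otimes1$ preserves $\fr$, and there is $\gamma\in\Gamma$ with $S_i'\cong S_{\gamma(i)}$ for all $i$.
\end{lemma}

\begin{proof}
(i) By (A2) and Proposition \ref{P9}, the factor algebra by $\fP$ has Gelfand--Kirillov dimension $\delta$, and the factor algebra by $\fP'$ has dimension at most $\delta$. Hence $\fP'=\fP$. Comparing the PI-degrees of the images of the individual tensor factors gives $\dim S_i=\dim S_i'$. The two representations define two embeddings in $\Omega$ of the centre of the ring of quotients. This centre is a finitely generated field, so the embeddings differ by an automorphism $\tau$. Comparison of reduced traces gives (\ref{e2}).

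(ii) Absolutely simple modules are determined by their traces, which gives the isomorphisms. By Proposition \ref{P9}, $\fr$ is the kernel of the action on $\bigoplus S_i$. Hence $(\tau\otimes1)\fr$ is the kernel of the action on $\bigoplus S_i'$. It contains $\fr$ and has the same finite codimension, so it equals $\fr$.

Thus $\tau$ induces a semilinear automorphism of the $U$-module $\fg_\Omega$. It follows that $S_1',\ldots,S_p'$ are pairwise nonisomorphic and are not composition factors of $\fg$. They are therefore a permutation of $S_1,\ldots,S_p$, and this permutation preserves $\fP$.
\end{proof}

In particular, $\Gamma$ acts on $C$ by $\gamma(\tr_{S_i}u)=\tr_{S_{\gamma(i)}}u$. This action commutes with $\fD$. The algebra of invariants $B=C^\Gamma$ satisfies the assumptions of Lemma \ref{L4}.

\begin{proposition}\label{P11}
There is a nonzero ideal $I_0$ of $B$ such that $I_0N\subseteq N$ for every T-submodule $N$ of $M$.
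\end{proposition}

\begin{proof}
To $w=u\otimes D_1\otimes\cdots\otimes D_p\in U\otimes\fD^{\otimes p}$ we assign the operator
\[
\widehat w\,g=u\,d^pg(D_1,\ldots,D_p),
\]
and we extend this by linearity. By Lemma \ref{L1} these operators preserve every $N$. At a point $x\in X(\fh^*)$ the operator depends only on the value
\[
w(x)=u(x)\otimes D_1(x)\otimes\cdots\otimes D_p(x)\in\End S_0\otimes X(\fh^*)^{\otimes p}.
\]
We shall find elements $w$ for which $\widehat w$ is a multiplication.

Let $H=SL_2(K)\times\mathbb Z_2$. It acts on $U$ through $\operatorname{ad}\fa$ and conjugation by $\varepsilon$. The algebra of invariants $U^H$ acts on $\fD$ by composition with the adjoint action on $L$. Hence $O=U\otimes(U^H)^{\otimes p}$ acts on $U\otimes\fD^{\otimes p}$, and $(qw)(x)=q(x)w(x)$. If an element of an ideal of $U^{\otimes(p+1)}$ acts on $\mathbf S$ as a scalar, then its average over $H^p$ lies in $O$, belongs to the same ideal and acts as the same scalar. This remains true with coefficients in $\Omega$.

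Let $J_i$ be the sum of the summands $W_j\cong S_i$ of $\fh^*$, and let $e_i>0$ be the degree of $M$ in the corresponding variables. The module $\fh^*/J_i$ has no composition factor $S_i$. By Lemma \ref{L10}, no composition factor of the $U^{\otimes(p+1)}$-module
\[
S_0\otimes\Bigl((\fh^*)^{\otimes p}\Big/\bigoplus_{\gamma\in\Gamma}J_{\gamma(1)}\otimes\cdots\otimes J_{\gamma(p)}\Bigr)
\]
has its annihilator inside $\fP$. A suitable product $\fQ$ of these annihilators kills this module at every point $x$, and $\fQ\not\subseteq\fP$ because $\fP$ is prime. Put
\[
\mathcal W=(\fQ\cap O)(U\otimes\fD^{\otimes p}).
\]
For $w\in\mathcal W$ we have
\begin{equation}\label{e3}
w(x)\in\bigoplus_{\gamma\in\Gamma}\End S_0\otimes X(J_{\gamma(1)})\otimes\cdots\otimes X(J_{\gamma(p)}).
\end{equation}

We now describe the components in (\ref{e3}) for generic $\bar x$. For $S=S_i$, identify $X(S)$ with the space of derivations $n:\Omega\otimes L\to S$. Let $Q(S)$ be its factor space by the derivations vanishing on $\fr$, that is, by those of the form $\zeta\bar x$. Each $D\in\fD$ defines a linear map
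\[
D_S:X(S)\to Q(S),\qquad n\mapsto\text{the class of }n\circ D.
\]
Note that the $W_j$-component of $D(x)$ is exactly $n_j\circ D$. Define, and extend by linearity,
\[
t_\gamma(u\otimes D_1\otimes\cdots\otimes D_p)=u|_{S_0}\otimes(D_1)_{S_{\gamma(1)}}\otimes\cdots\otimes(D_p)_{S_{\gamma(p)}}.
\]
Let $\rho_\gamma$ be the tensor product of the identity of $S_0$ and the projections $X(S_{\gamma(i)})\to Q(S_{\gamma(i)})$. By Lemma \ref{L6} (ii), an element $g\in M$ depends on the variables in $J_i$ only through their classes in $Q(S_i)$. So (\ref{e3}) and the Euler formula for homogeneous functions give, for $w\in\mathcal W$ and $a_\gamma\in C$,
\begin{equation}\label{e4}
t_\gamma(w)=a_\gamma\rho_\gamma\ \text{ for all }\gamma\in\Gamma
\quad\Longrightarrow\quad
\widehat w\,g=e_1\cdots e_p\Bigl(\sum_\gamma a_\gamma\Bigr)g.
\end{equation}

We claim that $\rho_1$ lies in the $\Omega$-span of $t_1(\mathcal W)$. For $r\in\fr$ and $u\in U$ we have $n(ur)=u\,n(r)$. Hence the evaluations $n\mapsto n(r)$, $r\in\fr$, form an $\End S$-submodule of $\Hom(Q(S),S)$. They have no common kernel, so they fill this space. By complete reducibility for $H$, there is $D_i\in\Omega\otimes\fD$ with values in $\fr$ such that $(D_i)_{S_i}$ is the projection. Since $\fQ\not\subseteq\fP$, some $q\in\Omega\otimes(\fQ\cap O)$ acts on $\mathbf S$ as the identity. Using $n(ur)=u\,n(r)$ again, we obtain
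\[
t_1\bigl(q(1\otimes D_1\otimes\cdots\otimes D_p)\bigr)=\rho_1,
\]
which proves the claim.

Write $\rho_1=\sum_jc_jt_1(w_j)$, where $c_j\in\Omega$, $w_j\in\mathcal W$ and the $t_1(w_j)$ are linearly independent over $\Omega$. The maps $t_\gamma(w)$ and $\rho_\gamma$ are defined in terms of the $U$-modules $S_i$ and the ideal $\fr$ only. Let $\tau$ be any automorphism of $\Omega$ which acts on $C$ as $\gamma$. The isomorphisms of Lemma \ref{L10} (ii) transform our relation into
\begin{equation}\label{e5}
\rho_\gamma=\sum_j\tau(c_j)t_\gamma(w_j).
\end{equation}
For $\gamma=1$ this shows that the $c_j$ are fixed by all automorphisms of $\Omega$ over $C$. Hence $c_j\in\operatorname{Frac}C$.

By (A2) there is $0\ne b\in C$ with the following property. For every $c\in C$ and every $j$, the element $cbc_j$ belongs to $C$ and is the scalar by which some $q_j\in O$ acts on $\mathbf S$. By Lemma \ref{L10}, $q_j$ acts on the $\gamma$-th summand of (\ref{e3}) as $\gamma(cbc_j)$. So (\ref{e5}) shows that $w=\sum q_jw_j\in\mathcal W$ satisfies $t_\gamma(w)=\gamma(cb)\rho_\gamma$ for all $\gamma$. By (\ref{e4}), every $N$ is invariant under multiplication by the elements of
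\[
I_0=\Bigl\{\sum_{\gamma\in\Gamma}\gamma(cb)\Bigm| c\in C\Bigr\}.
\]
This is an ideal of $B$, and it contains $\prod_\gamma\gamma(b)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We show that $M$ is good, contrary to Lemma \ref{L6}. The map $\lambda$ is $B$-linear, so $BM$ is a finite $B$-module. Let $N$ be a T-submodule of $M$, and choose a finitely generated T-submodule $N_0\subseteq N$ with $BN_0=BN$. The ideal
\[
I=\{b\in B\mid bBN_0\subseteq N_0\}
\]
is nonzero by Proposition \ref{P11} and $\fD$-invariant by the Leibniz rule. By the Artin--Rees lemma, for some $m$,
\[
N_1=BN\cap I^mM\subseteq IN=IN_0\subseteq N_0.
\]
A second application of this lemma, to $BF^1\subseteq BF$, gives $F^1\cap I^{m'}F\subseteq I^mF^1$ for some $m'$. Hence $M/(M\cap I^mM)$ is a homomorphic image of $F^1/(F^1\cap I^{m'}F)$, and it is good by Lemma \ref{L4}. Its T-submodule $N/N_1$ is therefore finitely generated and has a Hilbert series of the required form.

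Since $N_1\subseteq N_0$, the T-module $N$ is finitely generated. Since $N_1$ is a finite multigraded $B$-module, the Hilbert--Serre theorem shows that its Hilbert series, and hence that of $N$, has the required form.
\end{proof}

\section{Bases of weak identities}\label{S5}

Let $A(V)$ be the free associative superalgebra on $V$, and let $SJ(V)$ be its Jordan subsuperalgebra generated by $V$. We call a graded ideal of $A(V)$ {\it weakly verbal} if it is invariant under all even derivations which map $V$ into $SJ(V)$.

\begin{proposition}\label{P12}
Let $Q$ be a weakly verbal ideal such that $A(V)/Q$ is a PI-algebra. Then the weakly verbal ideals containing $Q$ satisfy the ascending chain condition, and the Hilbert series of $A(V)/Q$ has the form stated in the theorem.
\end{proposition}

\begin{proof}
By (A1), $A(V)/Q$ is a homomorphic image of the algebra $F_0$ of generic $n\times n$ matrices, for some $n$. Let $c$ be an odd operator on $K^{1|1}$ with $c^2=1$, and put
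\[
R=K_n\otimes(K+Kc)\subseteq\End K^{n|n},\qquad E=K^2\otimes K^{n|n},\qquad \fh=K_2\otimes R.
\]
Then $(\fh,E)$ is admissible, and $X(\fh)$ is the space of even linear maps $V\to R$. A homogeneous element of $A(V)$ vanishes under all these maps exactly when it is an identity of $K_n$. Since $R\cap\varepsilon R=0$, we obtain
\[
F(\fh,E)=K_2\otimes(F_0\oplus\varepsilon F_0).
\]
For $a,b\in\fa$ and homogeneous $u,v\in A(V)$ we have, with the usual signs in the superoperations,
\[
2[a\otimes u,b\otimes v]=[a,b]\otimes(u\circ v)+(a\circ b)\otimes[u,v].
\]
Here $a\circ b$ is a scalar matrix. Double commutators of Jordan elements are Jordan elements. So the image of $L$ in $K_2\otimes A(V)$ lies in
\[
\fa\otimes SJ(V)+1\otimes[SJ(V),SJ(V)],
\]
and $\fD$ acts on $F_0$ by even derivations which map $V$ into $SJ(V)$.

Consequently, if $N\subseteq F_0$ is the image of a weakly verbal ideal, then $K_2\otimes(N\oplus\varepsilon N)$ is a T-submodule of $F(\fh,E)$. It determines $N$, and its Hilbert series is eight times that of $N$. Both assertions follow from Proposition \ref{P3}.
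\end{proof}

\begin{proof}[Proof of the theorem]
(i) Let $T_0\ne0$ be an ordinary T-ideal. We first prove that the weak T-ideals containing $T_0$ satisfy the ascending chain condition.

By the theorem of Amitsur and Regev \cite{AR}, there are $a,b$ such that every partition $\mu$ occurring in the $\operatorname{Sym}(n)$-modules $P_n/(P_n\cap T_0)$ has $\mu_{a+1}\le b$. Take $V=K^{a|b}$. Each irreducible module with such a partition occurs in $V^{\otimes n}$, where permutations act with the sign rule \cite{BR}. For a weak T-ideal $T$ put
\[
T(V)=\bigoplus_n(T\cap P_n)\otimes_{K\operatorname{Sym}(n)}V^{\otimes n}\subseteq A(V).
\]
This ideal is weakly verbal, because multiplication by a variable and substitution of a Jordan monomial for a variable take multilinear elements of $T$ to elements of $T$. By the choice of $V$, the correspondence $T\mapsto T(V)$ preserves strict inclusions between weak T-ideals containing $T_0$.

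The even part of $A(V)/T_0(V)$ satisfies the identities from $T_0$. A $\mathbb Z_2$-graded associative algebra whose even part is PI is itself PI \cite{BC}. Hence Proposition \ref{P12} gives the chain condition.

Now let $T\supseteq T_0$. We may assume that $T\ne A$, so that $T$ lies in the augmentation ideal $A^+$. Apply the chain condition to the nonzero ordinary T-ideal $T_0^2$. It gives $T=T_1+T_0^2$, where $T_1$ is a finitely based weak T-ideal. Thus $T=T_1+A^+T$, and induction on the degree shows that $T=T_1$.

(ii) Again let $T\ne A$. The elements $y^ixy^i$, $i\ge1$, are Jordan polynomials in $x,y$ and generate a free associative algebra. So $T$ contains a nonzero polynomial $g(x,y)$. Let $*$ be the involution which reverses monomials. Then $gg^*$ is a nonzero symmetric element of $T$ in two variables, and it belongs to $SJ$ by the theorem of Cohn \cite{ZSSS}.

Thus $A_m/(A_m\cap T)$ is an associative envelope of a finitely generated special Jordan PI-algebra. By the theorem of Shestakov \cite{S}, every such envelope is a PI-algebra. It remains to apply Proposition \ref{P12} to a purely even space $V$ of dimension $m$.
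\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S.A. Amitsur, Rings with involution, Israel J. Math. 6 (1968), 99--106.

\bibitem{AR} S.A. Amitsur, A. Regev, PI-algebras and their cocharacters, J. Algebra 78 (1982), 248--254.

\bibitem{B1} A.Ya. Belov, On the rationality of Hilbert series of relatively free algebras, Russian Math. Surveys 52 (1997), 394--395.

\bibitem{B2} A.Ya. Belov, The local finite basis property and local representability of varieties of associative rings, Izv. Math. 74 (2010), 1--126.

\bibitem{BR} A. Berele, A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987), 118--175.

\bibitem{BC} J. Bergen, M. Cohen, Actions of commutative Hopf algebras, Bull. London Math. Soc. 18 (1986), 159--164.

\bibitem{C} S.-J. Cheng, Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras, J. Algebra 173 (1995), 1--43.

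\bibitem{D} V.S. Drensky, Weak identities in the algebra of symmetric matrices of order two (Russian), Pliska Stud. Math. Bulgar. 8 (1986), 77--84. Translation: arXiv:2008.13286.

\bibitem{D1} V. Drensky, Weak polynomial identities and their applications, Commun. Math. 29 (2021), 291--324.

\bibitem{D2} V. Drensky, Finite basis problem for varieties of algebraic systems, arXiv:2602.18805.

\bibitem{I} A.V. Iltyakov, On finite basis of identities of Lie algebra representations, Nova J. Algebra Geom. 1 (1992), 207--259.

\bibitem{Ka} V.G. Kac, Lie superalgebras, Adv. Math. 26 (1977), 8--96.

\bibitem{KKR} A. Kanel-Belov, Y. Karasik, L.H. Rowen, Computational Aspects of Polynomial Identities, Vol. I: Kemer's Theorems, 2nd ed., CRC Press, 2016.

\bibitem{Ke} A.R. Kemer, Ideals of Identities of Associative Algebras, Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem{MR} J.C. McConnell, J.C. Robson, Noncommutative Noetherian Rings, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

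\bibitem{P} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306--381.

\bibitem{S} I.P. Shestakov, Finitely generated special Jordan and alternative PI-algebras, Math. USSR-Sb. 50 (1985), 31--40.

\bibitem{VZ} A.Ya. Vais, E.I. Zelmanov, Kemer's theorem for finitely generated Jordan algebras, Soviet Math. (Iz. VUZ) 33 (1989), no. 6, 38--47.

\bibitem{ZSSS} K.A. Zhevlakov, A.M. Slinko, I.P. Shestakov, A.I. Shirshov, Rings That Are Nearly Associative, Academic Press, 1982.

\end{thebibliography}

\end{document}
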